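# A short proof of the Hölder estimates for the noncommutative Mazur maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricard proved that, for every von Neumann algebra and all $1\le p,q<\infty$, the Mazur map $L_p\to L_q$ is $\min\{p/q,1\}$-Hölder on the unit ball. We derive both the Hölder case and the Lipschitz case from one resolvent identity, using only basic properties of singular values. The argument applies directly to type III algebras. For $p<q$ it gives the constant $e^{1-p/q}$, which confirms Ricard's suggestion that an absolute constant might suffice.

## 1. Introduction

For an operator with polar decomposition $x=u|x|$ and for $\alpha>0$, write $x^{\langle\alpha\rangle}=u|x|^\alpha$. The Mazur map $M_{p,q}:L_p(\mathcal M)\to L_q(\mathcal M)$ is $x\mapsto x^{\langle p/q\rangle}$.

**Theorem.** *Let $\mathcal M$ be any von Neumann algebra, let $1\le p,q<\infty$, and let $x,y\in L_p(\mathcal M)$. Then*

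$$
\|M_{p,q}(x)-M_{p,q}(y)\|_q\le
\begin{cases}
e^{1-p/q}\,\|x-y\|_p^{p/q} & \text{if } p\le q,\\[4pt]
\dfrac{3p}{q}\,\max\{\|x\|_p,\|y\|_p\}^{p/q-1}\,\|x-y\|_p & \text{if } p>q.
\end{cases}
$$

*In particular, $M_{p,q}$ is $\min\{p/q,1\}$-Hölder on the unit ball of $L_p(\mathcal M)$.*

Already for $\mathcal M=\mathbb C$, the two constants must be at least $2^{1-p/q}$ and $p/q$. So ours are optimal up to factors of at most $e/2$ and $3$.

### Previous results

With other constants, the theorem is due to Ricard [10]. Before his work, the following was known.

- For positive operators and $p<q$, it is the inequality of Powers–Størmer [8], Birman–Koplienko–Solomyak [3] and Ando [2].
- For Schatten classes, Jocić [7] obtained the sharp constant $2^{1-p/q}$ when $q\ge 2p$, and Aleksandrov–Peller [1] obtained the exponent $p/q$ when $1<p<q$.
- Raynaud [9] proved uniform continuity on balls for all von Neumann algebras.

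Ricard later extended the two cases to exponents below $1$, using Schur multipliers [11] and complex uniform convexity [12]. Huang, Sukochev and Zanin [6] extended the Hölder case, in semifinite algebras, to many other functions and norms by means of double operator integrals. These extensions need more machinery. The simplest proof of the whole theorem that I know of is the original one, which is also the one quoted in recent applications [15, 16, 17].

That proof has four stages:

1. Positive elements are treated by Ando's inequality and by a differentiation argument with completely positive maps.
2. Commutators are treated by a Cayley transform.
3. Anticommutators are treated by discretization, Schur multipliers and the Ricard–Xu interpolation theorem for weighted $L_p$-spaces.
4. General algebras are reached by the Haagerup reduction theorem and Raynaud's continuity result.

Its constants tend to infinity as $p<q\to1$. Ricard remarks that "the result may hold with an absolute constant".

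### What is new

The proof below replaces all four stages by one two-sided estimate, the Proposition in Section 3. It never separates positive and negative parts, and it does not assume the inequality for positive operators.

The idea is to work only with powers $\alpha>1$ and to estimate $x^{\langle\alpha\rangle}-y^{\langle\alpha\rangle}$ from both sides. For self-adjoint $x,y$ and $1<\alpha<3$, this difference is an integral, against a positive measure, of operators
$$d-\operatorname{Re}(AdB),$$
where $d=x-y$ and $A,B$ are resolvents of $x,y$. The triangle inequality gives the Lipschitz case, and the reverse triangle inequality gives the Hölder case.

To my knowledge, this proof and the bound $e^{1-p/q}$ for all $1\le p<q$ are new. The constant $3p/q$ was obtained in [10] for positive elements. Here it holds for all elements.

Several devices are borrowed. Combining integral representations with Ky Fan norms is classical for positive operators [2, 3]. Testing against a norming functional of $x-y$ goes back to [8]. The three-term splitting (6) parallels the one used for positive operators in [10, Lemma 2.2]. Reading off Haagerup $L_p$-norms from singular values is the method of Fack and Kosaki [5]; see also [11, §4]. Composition of Mazur maps is used in [11, 12].

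## 2. Standard facts

Let $\mathcal N$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$, and let $L_0(\mathcal N)$ be its $*$-algebra of $\tau$-measurable operators. The singular values of $z\in L_0(\mathcal N)$ are
$$\mu_s(z)=\inf\{\lambda\ge0:\ \tau(1_{(\lambda,\infty)}(|z|))\le s\},\qquad s>0 .$$
We use the following three groups of facts.

**(F1) Elementary rules** [5, Lemma 2.5]. We have
$$\mu_s(z^*)=\mu_s(z)\le\|z\|_\infty,\qquad \mu_s(uzv)\le\|u\|_\infty\,\mu_s(z)\,\|v\|_\infty,$$
$$\mu_{s+s'}(z+w)\le\mu_s(z)+\mu_{s'}(w).$$
Also $\mu_s(\varphi(|z|))=\varphi(\mu_s(z))$ if $\varphi$ is continuous and increasing on $[0,\infty)$ with $\varphi(0)=0$.

**(F2) The Ky Fan norm** [4], [5, §4]. The formula
$$\|z\|_E=\int_0^1\mu_s(z)\,ds$$
defines a complete norm on the space $E=L_1(\mathcal N,\tau)+\mathcal N$ where it is finite. Horn's inequality holds:
$$\|uzv\|_E\le\int_0^1\mu_s(u)\,\mu_s(z)\,\mu_s(v)\,ds .$$
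(The two-factor version, on every interval $(0,T)$, is [5, Theorem 4.2]. Apply it twice. By Hardy's lemma, it remains valid after inserting the decreasing weight $\mu_s(u)$.)

**(F3) Haagerup's spaces** [13, Chapter II], [5, Lemma 4.8]. For any von Neumann algebra $\mathcal M$, the spaces $L_p(\mathcal M)$ are by definition linear subspaces of a single $L_0(\mathcal N)$, where $\mathcal N=\mathcal M\rtimes\mathbb R$. The Mazur maps are computed in $L_0(\mathcal N)$, and
$$\mu_s(z)=s^{-1/p}\,\|z\|_p\qquad(z\in L_p(\mathcal M),\ s>0).\tag{1}$$

If $\mathcal M$ has a trace $\sigma$ and one uses the tracial spaces $L_p(\mathcal M,\sigma)$, no crossed product is needed. Take $\mathcal N=\mathcal M\,\bar\otimes\,L_\infty((0,\infty),dr)$ and identify $z\in L_p(\mathcal M,\sigma)$ with $z\otimes r^{-1/p}$. These identifications commute with the Mazur maps, and (1) follows from
$$\int_0^\infty\sigma\big(1_{(\lambda r^{1/p},\infty)}(|z|)\big)\,dr=\lambda^{-p}\|z\|_p^p .$$
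See [14] for further background on noncommutative $L_p$-spaces.

## 3. A two-sided estimate in the Ky Fan norm

For $1<\alpha<3$, put
$$c_\alpha=\frac2\pi\sin\frac{\pi(\alpha-1)}2,\qquad k_\alpha=\frac{c_\alpha}{\alpha(\alpha-1)} .$$
On $(0,\infty)$ consider the positive measure $dm(t)=c_\alpha t^{\alpha-2}\,dt$, and let $\psi_t(\lambda)=\lambda^2/(\lambda^2+t^2)$. For real $\lambda$,
$$\int_0^\infty\psi_t(\lambda)\,dm(t)=|\lambda|^{\alpha-1},\qquad \int_0^\infty(|\lambda|-t)_+\,dm(t)=k_\alpha|\lambda|^\alpha .\tag{2}$$
The first formula is Euler's beta integral, and the second is a direct integration.

**Proposition.** *Let $1<\alpha<3$ and $x,y\in L_0(\mathcal N)$. Put $h(s)=\max\{\mu_s(x),\mu_s(y)\}$, and assume that $\int_0^1h(s)^\alpha\,ds<\infty$. Then*
$$k_\alpha\int_0^1\mu_s(x-y)^\alpha\,ds\ \le\ \big\|x^{\langle\alpha\rangle}-y^{\langle\alpha\rangle}\big\|_E\ \le\ 3\int_0^1\mu_s(x-y)\,h(s)^{\alpha-1}\,ds .$$

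**Proof.** Give $M_2(\mathcal N)$ the trace $\frac12\mathrm{Tr}\otimes\tau$. The real-linear map
$$z\mapsto\begin{pmatrix}0&z\\ z^*&0\end{pmatrix}$$
preserves singular values and commutes with $z\mapsto z^{\langle\alpha\rangle}$. So we may assume that $x$ and $y$ are self-adjoint. Put $d=x-y$, and note that $x,y,d\in E$.

*The integral formula.* By (2),
$$x^{\langle\alpha\rangle}-y^{\langle\alpha\rangle}=\int_0^\infty G_t\,dm(t),\qquad G_t=x\psi_t(x)-y\psi_t(y).\tag{3}$$
This is a Bochner integral in $E$. Indeed, $t\mapsto x\psi_t(x)-x$ is continuous in the operator norm, and (F1) and (2) give
$$\int_0^\infty\|x\psi_t(x)\|_E\,dm(t)=\int_0^1\mu_s(x)^\alpha\,ds<\infty .$$
To identify $\int x\psi_t(x)\,dm(t)$ with $x^{\langle\alpha\rangle}$, multiply by $1_{[-n,n]}(x)$, use the uniform convergence of the scalar integral on $[-n,n]$, and let $n\to\infty$. The same applies to $y$.

*The resolvent identity.* Fix $t>0$, and consider the contractions
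$$A=(1+ix/t)^{-1}=1-P-iQ,\qquad B=(1+iy/t)^{-1}=1-P'-iQ' .$$
Here $P=\psi_t(x)$ and $Q=tx(x^2+t^2)^{-1}$, and $P',Q'$ are the same functions of $y$. In the algebra $L_0(\mathcal N)$, the resolvent identity reads
$$AdB=it(A-B),\qquad A^*dB^*=-it(A^*-B^*)=(AdB)^* .\tag{4}$$
The average of these two operators is $t(Q-Q')$. Since $xP=x-tQ$ and $yP'=y-tQ'$, we obtain
$$G_t=d-\tfrac12\,(AdB+A^*dB^*).\tag{5}$$
Expanding the products gives $G_t=d-(1-P)d(1-P')+QdQ'$, that is,
$$G_t=Pd+(1-P)\,d\,P'+Q\,d\,Q' .\tag{6}$$

*The upper bound.* We have $0\le P\le1$ and $|Q|=(1-P)^{1/2}P^{1/2}$, and likewise for $P',Q'$. By (F1), each of
$$\mu_s(P),\quad \mu_s(P'),\quad \mu_s(Q)^2,\quad \mu_s(Q')^2$$
is therefore at most $\psi_t(h(s))$. Horn's inequality, applied to the three terms of (6), yields
$$\|G_t\|_E\le3\int_0^1\mu_s(d)\,\psi_t(h(s))\,ds .$$
Integrate against $dm(t)$. By (3) and the first formula in (2), this proves the upper bound.

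*The lower bound.* The operators $2A-1=(t-ix)(t+ix)^{-1}$ and $2B-1$ are unitary, so $\|A-B\|_\infty\le1$. Hence $\|AdB\|_\infty\le t$ by (4). As $A$ and $B$ are contractions, it follows that
$$\mu_s(A^*dB^*)=\mu_s(AdB)\le\min\{\mu_s(d),\,t\}.$$
By Hahn–Banach, choose a real-linear functional $\ell$ on $E$ with $\|\ell\|\le1$ and $\ell(d)=\|d\|_E$. It does not depend on $t$. By (5),
$$\ell(G_t)\ \ge\ \|d\|_E-\|AdB\|_E\ \ge\ \int_0^1(\mu_s(d)-t)_+\,ds .$$
Integrate against $dm(t)$. By (3) and the second formula in (2),
$$\big\|x^{\langle\alpha\rangle}-y^{\langle\alpha\rangle}\big\|_E\ \ge\ \int_0^\infty\ell(G_t)\,dm(t)\ \ge\ k_\alpha\int_0^1\mu_s(d)^\alpha\,ds .\qquad\blacksquare$$

## 4. Proof of the Theorem

Let $1<p<\infty$, and let $x,y$ lie in the unit ball of $L_p(\mathcal M)$. For $1\le\alpha\le p$, put
$$z_\alpha=x^{\langle\alpha\rangle}-y^{\langle\alpha\rangle},\qquad D(\alpha)=\|z_\alpha\|_{p/\alpha}.$$
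We shall prove that
$$e^{1-\alpha}\,D(1)^\alpha\ \le\ D(\alpha)\ \le\ 3\alpha\,D(1)\qquad(1<\alpha\le p).\tag{7}$$

This implies the Theorem. By homogeneity it is enough to treat the unit ball, and the case $p=q$ is trivial. If $p>q$, use the right inequality with $\alpha=p/q$. If $1\le p<q$, use the left inequality in $L_q(\mathcal M)$, with $\alpha=q/p$, for the elements $M_{p,q}(x)$ and $M_{p,q}(y)$. It reads
$$e^{1-q/p}\,\|M_{p,q}(x)-M_{p,q}(y)\|_q^{q/p}\le\|x-y\|_p ,$$
which is the required estimate.

**Step 1: $1<\alpha<\min\{3,p\}$.** By (1),
$$\mu_s(x-y)=D(1)\,s^{-1/p},\qquad \mu_s(z_\alpha)=D(\alpha)\,s^{-\alpha/p},\qquad h(s)\le s^{-1/p}.$$
Insert these in the Proposition and cancel the finite factor $\int_0^1s^{-\alpha/p}\,ds$. We get
$$k_\alpha\,D(1)^\alpha\le D(\alpha)\le3\,D(1).\tag{8}$$

**Step 2: $1<\alpha<p$.** Take any integer $n\ge1$ such that $\beta=\alpha^{1/n}<3$. For $0\le j<n$, the elements $x^{\langle\beta^j\rangle}$ and $y^{\langle\beta^j\rangle}$ lie in the unit ball of $L_{p/\beta^j}(\mathcal M)$, and $\beta<p/\beta^j$. Applying (8) to them with exponent $\beta$ gives
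$$k_\beta\,D(\beta^j)^\beta\le D(\beta^{j+1})\le3\,D(\beta^j).$$
Since $1+\beta+\dots+\beta^{n-1}=(\alpha-1)/(\beta-1)$, iteration yields
$$k_\beta^{(\alpha-1)/(\beta-1)}\,D(1)^\alpha\le D(\alpha)\le3^n\,D(1).$$
On the right, take the smallest admissible $n$. It satisfies $3^n\le3\alpha$. On the left, let $n\to\infty$. Then $\beta\to1$ and $k_\beta=\beta^{-1}\big(1+O((\beta-1)^2)\big)$, so $k_\beta^{1/(\beta-1)}\to e^{-1}$. This proves (7) for $\alpha<p$.

**Step 3: $\alpha=p$.** It suffices to show that $D(\alpha)\to D(p)$ as $\alpha\uparrow p$. Fix $0<\varepsilon<1$. Choose $K$ such that $1_{(K,\infty)}(|x|)$ and $1_{(K,\infty)}(|y|)$ both have trace at most $\varepsilon/2$. Then
$$\eta_\alpha:=\mu_\varepsilon(z_\alpha-z_p)\le2\sup_{0\le\lambda\le K}|\lambda^\alpha-\lambda^p|\longrightarrow0\qquad(\alpha\uparrow p).$$
By (F1),
$$\mu_{1+\varepsilon}(z_p)-\eta_\alpha\le\mu_1(z_\alpha)\le\mu_{1-\varepsilon}(z_p)+\eta_\alpha .$$
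By (1), this says
$$\frac{D(p)}{1+\varepsilon}-\eta_\alpha\ \le\ D(\alpha)\ \le\ \frac{D(p)}{1-\varepsilon}+\eta_\alpha .$$
Let $\alpha\uparrow p$ and then $\varepsilon\to0$. This completes the proof of (7) and of the Theorem. $\blacksquare$
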